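\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{df}{Definition}[section]
\newtheorem{lemma}[df]{Lemma}
\newtheorem{prop}[df]{Proposition}
\newtheorem{thm}[df]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[df]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varpi}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\1}{\mathbf 1}

\begin{document}

\title[Anomalous diffusion with an arbitrary interface]{Anomalous diffusion limit for a kinetic equation with an arbitrary thermostatted interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

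\begin{abstract}
We determine the large-scale limit of a linear phonon Boltzmann equation with a point interface that transmits, reflects or absorbs phonons. No lower bound or regularity is imposed on the three probabilities, and the scattering kernel need not be multiplicative or reversible. We give a necessary and sufficient condition for the limit to exist and show that the convergence is then strong. The limit solves a fractional heat equation, which carries the Dirichlet condition at the interface exactly when the absorption probability is not zero almost everywhere. We also describe all limits for scale-dependent probabilities and, for regular acoustic models, find the exact order of the error.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the limit, as $\la\to+\infty$ and $\eps=\eps(\la)\to0$, of the solutions of
\begin{equation}\label{kin}
\begin{cases}
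\la^{-1}\partial_tW_\la+\eps\,\bar\omega'(k)\,\partial_yW_\la=\gamma L_kW_\la,& (t,y,k)\in\R_+\times\R_*\times\T,\\
W_\la(0,y,k)=W_0(y,k),
\end{cases}
\end{equation}
coupled across the interface $y=0$ by
\begin{equation}\label{int}
W_\la(t,0^\pm,k)=p_+(k)W_\la(t,0^\mp,k)+p_-(k)W_\la(t,0^\pm,-k)+p_0(k)T_o,\qquad k\in\T_\pm .
\end{equation}
We write $\R_+=(0,\infty)$, $\R_*=\R\setminus\{0\}$, $\T=\R/\mathbb Z$ and $\T_\pm=\{0<\pm k<1/2\}$. The constant $\gamma$ is positive and
\[
L_kf(k)=\int_\T R(k,k')[f(k')-f(k)]\,dk',\qquad R(k):=\int_\T R(k,k')\,dk'.
\]

The unknown is the density of phonon energy in a harmonic chain with conservative noise and a point thermostat at temperature $T_o$, see \cite{KO}. A phonon of frequency $k$ has velocity $\bar\omega'(k)$ and signed mean free path $S(k)=\bar\omega'(k)/(\gamma R(k))$. At the interface it is transmitted, reflected or absorbed with probabilities $p_+(k)$, $p_-(k)$, $p_0(k)$. If $S$ has a tail of index $\alpha\in(1,2)$ and there is no interface, the limit is governed by the fractional Laplacian of order $\alpha$, see \cite{JKO,MMM}.

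Three earlier results deal with \eqref{kin}--\eqref{int}. Basile, Komorowski and Olla \cite{BKO} treated the diffusive regime with positive coefficients. Komorowski, Olla and Ryzhik \cite{KOR} treated the superdiffusive regime with $p_0(0)>0$. The closest work is that of Bogdan, Komorowski and Marino \cite{BKM}. They allow $p_0(0)=0$, provided that the coefficients are continuous and, for some $\kappa>0$,
\begin{equation}\label{old}
0<\liminf_{k\to0}\big(\log|k|^{-1}\big)^\kappa p_0(k)<\infty,\qquad \inf_\T p_+>0,\qquad R(k,k')=R_1(k)R_2(k').
\end{equation}
In all three theorems the convergence is in the sense of distributions.

We remove all the conditions in \eqref{old}. Let $\vp$ be the invariant probability measure of $L_k$, let $\mu=\gamma R\,\vp$, and put $\bar W_0(y)=\int_\T W_0(y,k)\,\vp(dk)$. Here is an informal version of the result; the precise one is Theorem \ref{main}.

\medskip\noindent\textbf{Main Theorem.} \emph{Let $1<\alpha<2$ and let $p_+,p_-,p_0$ be any even measurable probabilities adding up to one. The solutions $W_\la$ converge for all bounded initial data if and only if the limits
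\begin{equation}\label{pbar}
\bar p_\iota:=\lim_{x\to\infty}\frac1{\mu(S>x)}\int_{\{S>x\}}p_\iota\,d\mu,\qquad \iota\in\{+,-,0\},
\end{equation}
exist. The convergence is then strong in $L^2_{\rm loc}$, and the limit starts from $\bar W_0$ and solves
\begin{align*}
\partial_t\bar W(y)={}&{\rm p.v.}\int_{yy'>0}q(y'-y)[\bar W(y')-\bar W(y)]\,dy'\\
&+\int_{yy'<0}q(y'-y)\big[\bar p_+\bar W(y')+\bar p_-\bar W(-y')+\bar p_0T_o-\bar W(y)\big]dy',
\end{align*}
where $q(y)$ is a multiple of $|y|^{-1-\alpha}$. At the interface, $\bar W(t,0^\pm)=T_o$ if $p_0\not\equiv0$. If $p_0\equiv0$ and $p_+\not\equiv0$, the only constraint is $\bar W(t,0^+)=\bar W(t,0^-)$. If $p_0\equiv p_+\equiv0$, the two half-lines decouple.}
\medskip

\begin{remark}
In the setting of \cite{BKM} we have $\bar p_\iota=p_\iota(0)$. Thus the equation depends only on the coefficients at $k=0$, whereas the boundary condition depends on all frequencies. The conclusion of \cite[Theorem 2.3]{BKM} remains true if $p_0$ vanishes at $0$ like a power, or even in a whole neighbourhood of $0$. The reason is that the flux of phonons through the interface is of order $\la\eps\to\infty$, and almost all of it is carried by phonons with microscopic mean free paths.
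\end{remark}

We prove more. Theorem \ref{main} includes the critical case $\alpha=2$, where the scaling has a logarithmic correction. Theorem \ref{general} lists all possible limits when the coefficients depend on $\la$; Robin conditions are among them. Theorem \ref{rate} gives matching upper and lower bounds on the $L^2$ error. For the kernel of \cite{KO}, which is not multiplicative, and $\bar\omega(k)=|\sin\pi k|$, the error is of order exactly $\la^{-1/6}$.

Fractional limits with specular, diffuse or Maxwell walls are studied in \cite{BF,Ce,CMP}, and rates of convergence without a boundary in \cite{BM,CMT}. Komorowski and Olla \cite{KO26} recently derived a fractional equation with Dirichlet conditions directly from a finite microscopic chain. They also describe their limit through powers of the Neumann Laplacian. Transitions between boundary conditions, caused by scaling the strength of the wall, are known for the Boltzmann equation \cite{MS} and for exclusion with long jumps \cite{CGJ}.

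Our proof is analytic, and we make no claim about convergence of the underlying processes in path space. By parity, the problem splits into two problems on a half-line. We compare each of them with a self-adjoint evolution in the variable $y$ alone. The auxiliary transport problem used for this goes back to Mellet \cite{Me} and to Ben Abdallah, Mellet and Puel \cite{AMP}; see \cite{Ce,CMP} for versions with a boundary. The idea of passing to the limit by variational convergence of forms \cite{Mo} is taken from \cite{BKM}, and the boundary flux already enforces the Dirichlet condition in \cite{BKO}. What makes arbitrary coefficients tractable is formula \eqref{Qla}, which writes the contribution of the interface as an integral of squares, together with the trace estimate of Lemma \ref{trace}.

Section \ref{s2} contains the hypotheses and the statements. The reduced evolution is introduced in Section \ref{s3}. In Section \ref{s4} we deduce the limit theorems from its convergence, which is proved in Section \ref{s5}. Section \ref{s6} deals with the rate, and Appendix \ref{app} with some auxiliary facts.

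\section{Preliminaries}\label{s2}

\subsection{Precise assumptions on the model}
We write $f\preceq g$ if $f\le Cg$ with $C$ independent of $\la$, for all large $\la$, and $f\approx g$ if $f\preceq g\preceq f$. The symbol $\equiv$ means equality almost everywhere. Put $v=\bar\omega'$ and
\[
Pf(k)=\frac1{R(k)}\int_\T R(k,k')f(k')\,dk',\qquad \sigma(\xi)=\int_\T\frac{\xi^2S^2}{1+\xi^2S^2}\,d\mu .
\]
The following hypotheses, none of which involves the interface, are always in force.
\begin{itemize}
\item[(A1)] The function $v$ is bounded, odd, and positive a.e.\ on $\T_+$. The kernel is measurable, $R(k,k')=R(-k,-k')\ge0$, and $R(k)$ is bounded and positive a.e. The operator $L_k$ has an even invariant probability measure $\vp$, equivalent to $dk$.
\item[(A2)] The operator $P$ is compact on $L^2(\mu)$ and its only fixed points are the constants.
\item[(A3)] The function $\sigma$ varies regularly at $0^+$ with index $\alpha\in(1,2]$. In the diffusive case $\int S^2d\mu<\infty$, and only then, we also require $R(k,-k')=R(k,k')$.
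\end{itemize}
We fix a continuous function $\eps=\eps(\la)>0$ such that $\la\sigma(\eps)\to c\in(0,\infty)$, and set
\begin{equation}\label{const}
A=\frac{c\sin(\pi\alpha/2)}{\pi\alpha},\qquad n(dr)=\frac{A\alpha\,dr}{r^{1+\alpha}},\qquad q(y)=\int_0^\infty\frac{e^{-|y|/r}}r\,n(dr)=\frac{A\alpha\Gamma(1+\alpha)}{|y|^{1+\alpha}} .
\end{equation}
If $\mu(S>x)\sim Ax^{-\alpha}$ with $1<\alpha<2$, then (A3) holds and $\eps=\la^{-1/\alpha}$ gives the same constant $A$.

\begin{remark}
For the model of \cite{BKM}, $\vp$ is proportional to $(R_2/R_1)\,dk$ and $P$ has rank one. There $R_2(k)$ and $|S(k)|$ are asymptotic to multiples of $|k|^{\beta_2}$ and $|k|^{-\beta_3}$, so (A1)--(A3) hold with $\alpha=(1+\beta_2)/\beta_3$. They also hold, with $\alpha=2$, when this ratio equals $2$ or exceeds $2$. One then takes $\eps=(\la\log\la)^{-1/2}$ or $\eps=\la^{-1/2}$, respectively. For the kernels of \cite{KOR}, which are symmetric and a.e.\ positive with $R(k,k')/R(k)$ bounded, $P$ is Hilbert--Schmidt and (A2) holds.
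\end{remark}

The coefficients $p_+,p_-,p_0$ are measurable, even, non-negative and add up to one. They may depend on $\la$ unless stated otherwise.

\subsection{Solution of the kinetic equation}
With $x=y-\la\eps v(k)t$, let $\mathcal T_tF(y,k)$ equal $F(x,k)$ if $xy>0$, and $p_+(k)F(x,k)+p_-(k)F(-x,-k)$ if $xy<0$.

\begin{df}
Let $W_0$ be bounded and measurable. The solution of \eqref{kin}--\eqref{int} is the bounded function $W_\la$ such that $V=W_\la-T_o$ satisfies
\begin{equation}\label{mild}
V(t)=e^{-\la\gamma Rt}\,\mathcal T_t(W_0-T_o)+\int_0^t\la\gamma R\,e^{-\la\gamma R\tau}\,\mathcal T_\tau PV(t-\tau)\,d\tau,\qquad R=R(k).
\end{equation}
\end{df}
Iteration of \eqref{mild} gives existence, uniqueness and $|V|\le\|W_0-T_o\|_\infty$. The classical solutions of \cite{BKM,KOR} satisfy \eqref{mild}, by integration along characteristics.

\subsection{Solution of the limit equation}
The norm and scalar product of $L^2(\R_+)$ carry no subscript. For $u\in L^2(\R_+)$ let $\hat u(\xi)=\sqrt{2/\pi}\int_0^\infty u(y)\cos(\xi y)\,dy$, and let $H^s$ be the space with the norm $\|u\|_{H^s}^2=\int_0^\infty(1+\xi^{2s})\hat u^2\,d\xi$. For $r>0$ put
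\begin{equation}\label{Mr}
M_ru=\frac1r\int_0^\infty e^{-y/r}u(y)\,dy=\sqrt{\frac2\pi}\int_0^\infty\frac{\hat u(\xi)\,d\xi}{1+r^2\xi^2},\qquad\text{so that}\quad |M_ru|\le r^{-1/2}\|u\|.
\end{equation}
The following Hardy inequality is proved in Appendix \ref{app}.

\begin{lemma}\label{hardy}
Let $1/2<s<5/2$, $u\in H^s$ and $I(r)=|M_ru-u(0)|+|r\partial_rM_ru|$. Then
\[
\sup_{r>0}r^{1-2s}I(r)^2+\int_0^\infty I(r)^2r^{-2s}\,dr\le C_s\|u\|_{H^s}^2 .
\]
\end{lemma}

Let $\nu$ be a measure on $\R_+$ with $\nu(dr)\le2r\,n(dr)$, and let $m\in[\nu(\R_+),\infty]$. To the pair $(\nu,m)$ we attach the form
\begin{equation}\label{Q}
Q[u]=c\int_0^\infty\xi^\alpha\hat u^2\,d\xi+\int_{\R_+}(M_ru)^2\,\nu(dr)+\kappa\,u(0)^2,
\end{equation}
with the following conventions.
\begin{itemize}
\item If $m<\infty$, then $\kappa=m-\nu(\R_+)$, $\cD(Q)=H^{\alpha/2}$, and $\cC$ is the set of restrictions of even functions from $C_c^\infty(\R)$.
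\item If $m=\infty$, then $\kappa=0$, $\cD(Q)=\{u\in H^{\alpha/2}:u(0)=0\}$, and $\cC=C_c^\infty(\R_+)$.
\end{itemize}
On $\cD(Q)$ we have $\|u\|^2+Q[u]\approx\|u\|^2_{H^{\alpha/2}}$, by the Sobolev embedding in the first case and by Lemma \ref{hardy} in the second. Hence $Q$ is closed. The set $\cC$ is dense in $\cD(Q)$, see \cite[Chapter 1, Theorem 11.5]{LM} for the second case. We use the same letter for a form and for its non-negative self-adjoint operator.

For a function $u$ on $\R$, define $u^\ev,u^\od$ on $\R_+$ by $u(\pm y)=u^\ev(y)\pm u^\od(y)$. Two pairs $(\nu^\ev,m^\ev)$ and $(\nu^\od,m^\od)$ determine the closed form
\begin{equation}\label{E}
\cE[u]=2Q^\ev[u^\ev]+2Q^\od[u^\od]
\end{equation}
on $L^2(\R)$. Let $\mathcal P_t$ be its semigroup. For bounded $f$ we put $\mathcal P_tf=\lim_{N\to\infty}\mathcal P_t(f\1_{[-N,N]})$. For the forms that occur below, this limit is shown to exist in Section \ref{s4}.

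\begin{df}
The solutions \emph{converge to the flow of $\cE$} if, for every bounded measurable $W_0$ and all $N>0$, $0<t_0<t_1$, the function $\bar W(t)=T_o+\mathcal P_t(\bar W_0-T_o)$ satisfies
\[
\lim_{\la\to\infty}\ \sup_{t\in[t_0,t_1]}\int_{-N}^N\int_\T|W_\la(t,y,k)-\bar W(t,y)|^2\,dk\,dy=0 .
\]
They \emph{converge weakly} if $W_\la(t)$ has a distributional limit for every $t>0$ and every $W_0$, independent of $k$, with $W_0-T_o\in C_c^\infty(\R_*)$.
\end{df}

\subsection{Statement of the main results}

\begin{thm}\label{main}
Let the coefficients be independent of $\la$. If $\alpha<2$, the solutions converge weakly if and only if the limits \eqref{pbar} exist. In that case they converge to the flow of
\begin{align}\label{Eexp}
\cE[u]={}&\frac12\iint_{yy'>0}q(y'-y)[u(y')-u(y)]^2dy\,dy'\\
&+\frac12\iint_{yy'<0}q(y'-y)\Big\{\bar p_+[u(y')-u(y)]^2+\bar p_-[u(-y')-u(y)]^2+2\bar p_0u(y)^2\Big\}dy\,dy'.\notag
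\end{align}
If $\alpha=2$, they always converge to the flow of $\cE[u]=c\int_{\R_*}(u')^2dy$. In both cases the domain of $\cE$ consists of the functions with $u^\ev,u^\od\in H^{\alpha/2}$ that satisfy
\begin{itemize}
\item[i)] $u(0^+)=u(0^-)=0$, if $p_0\not\equiv0$;
\item[ii)] $u(0^+)=u(0^-)$, if $p_0\equiv0$ and $p_+\not\equiv0$;
\item[iii)] no further condition, if $p_0\equiv p_+\equiv0$.
\end{itemize}
\end{thm}

For general coefficients, put $b^\ev=p_0$ and $b^\od=p_0+2p_+$. For $b$ equal to either function, define a finite measure on $\R_+$ by
\begin{equation}\label{nu}
\nu_\la(B)=\la\eps\int_{\T_+}\1_B(\eps S(k))\,b(k)v(k)\,\vp(dk).
\end{equation}
It distributes the flux lost at the interface according to the macroscopic mean free path. We write $\nu_\la\to(\nu,m)$ if $\nu_\la\to\nu$ vaguely on $\R_+$ and $\nu_\la(\R_+)\to m\in[0,\infty]$.

\begin{thm}\label{general}
Let the coefficients depend on $\la$ in any way, and let $\la\to\infty$ along a sequence.
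\begin{itemize}
\item[i)] Along a subsequence, $\nu^\ev_\la$ and $\nu^\od_\la$ converge to pairs of the kind allowed in \eqref{Q}.
\item[ii)] If $\nu_\la^\ev$ and $\nu_\la^\od$ converge, the solutions converge to the flow of the corresponding form \eqref{E}.
\item[iii)] If the solutions converge weakly, then $\nu_\la^\ev$ and $\nu_\la^\od$ converge.
\end{itemize}
\end{thm}

For instance, let $p_\iota=f_\iota/(\la\eps)$ for $\iota\in\{0,+\}$, with fixed bounded $f_\iota$, and let $\kappa_\iota=\int_{\T_+}f_\iota v\,d\vp$. Then $\nu^\ev=\nu^\od=0$, $m^\ev=\kappa_0$ and $m^\od=\kappa_0+2\kappa_+$. The limit form is that of Theorem \ref{main} iii) plus the Robin terms
\[
\kappa_0\big[u(0^+)^2+u(0^-)^2\big]+\kappa_+\big[u(0^+)-u(0^-)\big]^2 .
\]

For the rate, let $1<\alpha<2$, $\eps=\la^{-1/\alpha}$ and $\delta=(\alpha-1)/2$. We take coefficients independent of $\la$ and assume the following.
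\begin{itemize}
\item[(B1)] $\vp(k:R(k)<x)\preceq x^{\alpha-1}$ for $x>0$.
\item[(B2)] $Pf(k)=\int\mathfrak p(k,k')f(k')\,\mu(dk')$, where $\mathfrak p$ is bounded and even in $k'$.
\item[(B3)] For some $\delta'>\delta$ and all $\iota$, $\int_{\{S>x\}}p_\iota\,d\mu=A\bar p_\iota x^{-\alpha}+O(x^{-\alpha-\delta'})$ as $x\to\infty$.
\end{itemize}
In the model of \cite{BKM}, (B2) always holds and (B1) says that the chain is acoustic, that is, $\bar\omega'(0^+)>0$. Put $c_2=4\int_0^\infty x[\mu(S>x)-Ax^{-\alpha}]\,dx$ if $\alpha\ge5/3$, and $c_2=0$ otherwise.

\begin{thm}\label{rate}
Assume {\rm(B1)--(B3)}. Let $W_0-T_o\in C_c^\infty(\R_*\times\T)$, $\bar W_0\not\equiv T_o$ and $0<t_0<t_1$. Then
\[
\sup_{t\in[t_0,t_1]}\|W_\la(t)-\bar W(t)\|_{L^2(dy\,\vp(dk))}\approx\eps^{(\alpha-1)/2}+|c_2|\,\eps^{2-\alpha}.
\]
\end{thm}

\begin{remark}
The kernel of \cite{KO} is
\[
R(k,k')=8\sin^2(\pi k)\sin^2(\pi k')\big[\sin^2(\pi k)\cos^2(\pi k')+\sin^2(\pi k')\cos^2(\pi k)\big].
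\]
Here $\vp=dk$, $R(k)=\sin^2(\pi k)[1+2\cos^2(\pi k)]$ and $R(k,k')\le8R(k)R(k')$. If $\bar\omega(k)=|\sin\pi k|$ and $p_\iota(k)=p_\iota(0)+O(|k|)$, all the hypotheses hold with $\alpha=3/2$ and $\delta'=1/2$. The error is then of order $\eps^{1/4}=\la^{-1/6}$.
\end{remark}

\section{Representation of solutions on the half-line}\label{s3}

\subsection{Decomposition by parity}
Subtracting a constant, we assume from now on that $T_o=0$. Equation \eqref{mild} commutes with the map $(y,k)\mapsto(-y,-k)$. Hence each of the functions $\frac12[W_\la(t,y,k)\pm W_\la(t,-y,-k)]$ solves \eqref{kin} for $y>0$, with the boundary condition
\begin{equation}\label{bc}
F(0,k)=(1-b(k))F(0,-k),\qquad k\in\T_+ .
\end{equation}
Here $1-b=p_-\pm p_+$, so $b$ is $b^\ev$ or $b^\od$. It is therefore enough to study the half-line problem for an even function $b$ with values in $[0,2]$, which may depend on $\la$.

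Let $\cH=L^2(\R_+\times\T,dy\,\vp(dk))$, with norm $\|\cdot\|_\vp$, and let $\|\cdot\|_\mu$ be the norm with $\mu$ in place of $\vp$. We regard $L^2(\R_+)$ as a subspace of $\cH$. Write $\bar F=\int F\,d\vp$ and $F^\perp=F-\mu(\T)^{-1}\int F\,d\mu$. Since $R$ is bounded, $\|F\|_\mu+\|F^\perp\|_\vp\preceq\|F\|_\vp$.

The Markov operator $P$ preserves $\mu$, so it is a contraction of $L^2(\mu)$. The supremum of $\int fPf\,d\mu$ over mean-zero $f$ in the unit ball is attained, by compactness. It is less than one, since otherwise the maximiser would be a fixed point. Call it $1-g$.

As $|1-b|\le1$, free transport with \eqref{bc} is a strongly continuous contraction semigroup on $\cH$. The operator $L_k=R(P-1)$ is bounded on $\cH$. Hence the half-line problem has the generator
\[
\cA_\la F=\la\gamma R\,(PF-F-\eps S\partial_yF),
\]
defined for $F\in\cH$ such that $v\partial_yF\in\cH$ and \eqref{bc} holds, and
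\begin{equation}\label{diss}
-\langle\cA_\la F,F\rangle_\vp\ge g\la\|F^\perp\|_\mu^2 .
\end{equation}

\subsection{The reduced operator}
In expressions that involve $k$ we write $r=\eps|S(k)|$. For $\rho\in L^2(\R_+)$, let $U\rho\in\cH$ solve $U\rho+\eps S\partial_yU\rho=\rho$ with the condition \eqref{bc}, and let $D\rho=\rho-U\rho$. Solving the equation first on $\T_-$ and then on $\T_+$, we find
\begin{equation}\label{D}
D\rho(y,k)=\rho(y)-\int_0^\infty e^{-\tau}\rho(|y-\eps S(k)\tau|)\,d\tau+\1_{\T_+}(k)\,b(k)\,e^{-y/r}M_r\rho .
\end{equation}
Consequently, for $k\in\T_+$,
\begin{equation}\label{Dhat}
\widehat{D\rho}(\xi,k)+\widehat{D\rho}(\xi,-k)=\frac{2r^2\xi^2}{1+r^2\xi^2}\,\hat\rho(\xi)+\sqrt{\frac2\pi}\,\frac{b(k)\,r\,M_r\rho}{1+r^2\xi^2}.
\end{equation}
Define $Q_\la\rho=\la\int_\T D\rho\,d\mu$ and $\Psi_\la(\xi)=\la\sigma(\eps\xi)$. Since $r\,d\mu=\eps v\,d\vp$ on $\T_+$, formulas \eqref{Dhat} and \eqref{Mr} give
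\begin{equation}\label{Qla}
\langle Q_\la\rho,\phi\rangle=\int_0^\infty\Psi_\la\,\hat\rho\,\hat\phi\,d\xi+\int_{\R_+}M_r\rho\,M_r\phi\ \nu_\la(dr).
\end{equation}
Thus $Q_\la$ is symmetric and non-negative, even if $L_k$ is not reversible. We write $\|\rho\|_\la^2=\|\rho\|^2+Q_\la[\rho]$ and
\[
\theta^2=(\la\eps)^{-1}+\vp(\gamma R<\eps).
\]

\begin{prop}\label{cons}
We have $\|Q_\la\|\le\la\mu(\T)$, and $(1+Q_\la)^{-1}$ preserves positivity. For $\rho\in L^2(\R_+)$ and $E\in\cH$, the function $U\rho$ lies in the domain of $\cA_\la$ and
\begin{gather}
\la\|D\rho\|_\mu^2\le Q_\la[\rho],\qquad \|D\rho\|_\vp\preceq\theta\|\rho\|_\la,\label{Dest}\\
|\langle\cA_\la U\rho+Q_\la\rho,E\rangle_\vp|\preceq\big(\theta\|Q_\la\rho\|+\sqrt\la\|PD\rho\|_\mu\big)\big(\|E\|_\vp+\sqrt\la\|E^\perp\|_\mu\big).\label{key}
\end{gather}
\end{prop}

\begin{proof}
Fix $k\in\T_+$ and write $U_\pm,D_\pm$ for $U\rho,D\rho$ at $\pm k$. As $D_\pm=\pm rU_\pm'$, we have
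\[
\sum_\pm\langle U_\pm,D_\pm\rangle=\frac r2\big[U_-(0)^2-U_+(0)^2\big]\ge0 .
\]
Hence $\sum_\pm\|D_\pm\|^2\le\sum_\pm\langle\rho,D_\pm\rangle$, and by the Cauchy--Schwarz inequality both sides are at most $2\|\rho\|^2$. Integration in $k$ gives the bound on $\|Q_\la\|$ and the first part of \eqref{Dest}. Splitting $\T$ according to whether $\gamma R\ge\eps$, we get
\[
\|D\rho\|_\vp^2\le\eps^{-1}\|D\rho\|_\mu^2+2\vp(\gamma R<\eps)\|\rho\|^2,
\]
which gives the second part.

By \eqref{D}, the operator $\la\mu(\T)-Q_\la$ has the kernel
\[
\la\int_{\T_+}r^{-1}\big[e^{-|y-y'|/r}+(1-b)e^{-(y+y')/r}\big]d\mu\ge0 .
\]
So $e^{-tQ_\la}$ and $(1+Q_\la)^{-1}$ preserve positivity.

Finally, $\eps v\partial_yU\rho=\gamma R\,D\rho\in\cH$ and $\cA_\la U\rho=-\la\gamma R\,PD\rho$. Since $P$ preserves $\mu$, the scalar product in \eqref{key} vanishes when $E$ does not depend on $k$. It therefore equals
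\[
-\la\langle PD\rho,E^\perp\rangle_\mu+\langle Q_\la\rho,E^\perp\rangle_\vp .
\]
The same splitting of $\T$ gives $\int\|E^\perp(\cdot,k)\|\,d\vp\le\theta(\sqrt\la\|E^\perp\|_\mu+\|E^\perp\|_\vp)$, and \eqref{key} follows.
\end{proof}

\subsection{Scaling of the reduced operator}
Let $n_\la$ be the image of $\la\mu|_{\T_+}$ under $k\mapsto\eps S(k)$, so that $\nu_\la(dr)\le2r\,n_\la(dr)$. Fix $\beta\in(1,\alpha)$. The next lemma collects the consequences of (A3); see Appendix \ref{app} for the proof.

\begin{lemma}\label{scal}
\begin{itemize}
\item[a)] $\la\eps\to\infty$, and hence $\theta\to0$. Also $\la\eps^2\preceq1$, and $\la\eps^2\to0$ if $\int S^2d\mu=\infty$.
\item[b)] $\Psi_\la(\xi)\to c\xi^\alpha$ locally uniformly on $[0,\infty)$. Moreover,
\[
\la\min(1,\eps^2\xi^2)\preceq\Psi_\la(\xi)\preceq1+\xi^2,\qquad\text{and}\qquad \xi^\beta\preceq1+\Psi_\la(\xi)\quad\text{for }\xi\le1/\eps .
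\]
\item[c)] $\int_{(0,1]}r\,\nu_\la(dr)\preceq1$, and $\nu_\la((N,\infty))\preceq N^{1-\beta}$ for $N\ge1$.
\item[d)] $n_\la((r,\infty))\to Ar^{-\alpha}$ for every $r>0$.
\end{itemize}
\end{lemma}

The following result is proved in Section \ref{s5}.

\begin{thm}\label{res}
Suppose that $\nu_\la\to(\nu,m)$, and let $Q$ be given by \eqref{Q}. For $f\in L^2(\R_+)$, the functions $\rho_\la=(1+Q_\la)^{-1}f$ converge in $L^2(\R_+)$ to $(1+Q)^{-1}f$, and $\sqrt\la\|PD\rho_\la\|_\mu\to0$.
\end{thm}

\section{Proof of Theorems \ref{main} and \ref{general}}\label{s4}

\subsection{Square integrable data}

\begin{prop}\label{L2}
If $\nu_\la\to(\nu,m)$ and $F\in\cH$, then $e^{t\cA_\la}F\to e^{-tQ}\bar F$ in $\cH$, locally uniformly in $t\in(0,\infty)$.
\end{prop}

\begin{proof}
Let first $F=f\in L^2(\R_+)$. Take $\rho_\la$ from Theorem \ref{res} and put $E=(1-\cA_\la)^{-1}f-U\rho_\la$. Then
\[
(1-\cA_\la)E=D\rho_\la+(\cA_\la U\rho_\la+Q_\la\rho_\la).
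\]
Take the scalar product with $E$. Both $\|\rho_\la\|_\la$ and $\|Q_\la\rho_\la\|$ are at most $\|f\|$, so \eqref{diss}, \eqref{Dest} and \eqref{key} give
\[
\|E\|_\vp+\|D\rho_\la\|_\vp\preceq\theta\|f\|+\sqrt\la\|PD\rho_\la\|_\mu\to0 .
\]
Thus $F_\la=(1-\cA_\la)^{-1}f$ tends to $u=(1+Q)^{-1}f$, and $\cA_\la F_\la\to-Qu$. By the Trotter--Kato theorem \cite[Chapter 1, Theorem 6.1]{EK}, such an approximation of every $u$ in the domain of the limit generator implies the convergence of the contraction semigroups, uniformly on bounded time intervals. Hence $e^{t\cA_\la}f\to e^{-tQ}f$.

It remains to treat $F$ with $\bar F=0$. Let $\psi$ be a function on $\T$ with $|\psi|\le1$ and $\int\psi\,d\vp=0$. Put $\psi_\tau=e^{\tau\gamma L_k}\psi$ and $Y(\tau)=\int\psi_\tau^2\,d\vp$. Then $Y'\le-2g\int(\psi_\tau^\perp)^2d\mu$, and for every $x>0$,
\begin{equation}\label{nash}
Y\le\int(\psi_\tau^\perp)^2\,d\vp\le-\frac{Y'}{2gx}+4\vp(\gamma R<x).
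\end{equation}
Hence $Y(\tau)\le e^{-2gx\tau}+4\vp(\gamma R<x)$, and $Y(\tau)\to0$.

By density we may assume that $F\in C_c^1(\R_+\times\T)$. Then $F_\tau=e^{\tau\gamma L_k}F$ tends to $0$ in $\cH$. It vanishes near $y=0$ and lies in the domain of $\cA_\la$. Duhamel's formula and contractivity give, for $t\ge\tau/\la$,
\begin{equation}\label{layer}
\|e^{t\cA_\la}F\|_\vp\le\|F_\tau\|_\vp+\eps\|v\|_\infty\int_0^\tau\|\partial_yF_{\tau'}\|_\vp\,d\tau' .
\end{equation}
Let $\la\to\infty$ and then $\tau\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{general}}
Part i) follows from $\nu_\la\le2r\,n_\la$, Lemma \ref{scal} d), and the lower semicontinuity of mass under vague convergence.

To prove ii), let $F$ be bounded on $\R_+\times\T$ and put $F_N=F\1_{\{y\le N\}}$. We keep the notation $e^{t\cA_\la}F$ for bounded data, and mark the case $b=0$ by a superscript $0$. The series obtained by iterating \eqref{mild} shows that $|e^{t\cA_\la}F|\le e^{t\cA^0_\la}|F|$, and uniqueness gives $e^{t\cA_\la^0}1=1$. So for $N<N'\le\infty$,
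\begin{equation}\label{dom}
|e^{t\cA_\la}(F_{N'}-F_N)|\le\|F\|_\infty\big(1-e^{t\cA_\la^0}\1_{(0,N]}\big).
\end{equation}
By Proposition \ref{L2}, the last bracket converges in $L^2_{\rm loc}([0,\infty))$, locally uniformly in $t>0$, to
\[
1-e^{-tQ^0}\1_{(0,N]}(y)=\mathbb P(|y+\zeta_t|>N),
\]
where $\zeta$ is the L\'evy process with symbol $c|\xi|^\alpha$. This tends to $0$ as $N\to\infty$, uniformly for bounded $(t,y)$.

Letting $\la\to\infty$ in \eqref{dom} with $N'<\infty$, we see that $e^{-tQ}\bar F_N$ converges as $N\to\infty$, uniformly for bounded $(t,y)$. Then \eqref{dom} with $N'=\infty$, and Proposition \ref{L2} for $F_N$, give the required local convergence with respect to $dy\,\vp(dk)$. The functions are uniformly bounded, so $\vp$ can be replaced by $dk$. Adding the two parities proves ii).

Under the hypothesis of iii), part ii) shows that all subsequential limits give the same semigroup, and hence the same forms $Q^\ev,Q^\od$. By i), it is enough to check that $Q$ determines $(\nu,m)$. For $\phi\in C_c^\infty(\R_+)$,
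\[
Q[\phi]-Q^0[\phi]=\iint h(y+y')\phi(y)\phi(y')\,dy\,dy',\qquad h(x)=\int r^{-2}e^{-x/r}\nu(dr).
\]
This determines the continuous function $h$, and then $\nu$ by uniqueness of the Laplace transform. The domain of $Q$ tells whether $m=\infty$. If $m<\infty$, we read off $\kappa$ from any $u$ with $u(0)\ne0$. \qed

\subsection{Proof of Theorem \ref{main}}
Now $b$ is fixed, so $\nu_\la(\R_+)=\la\eps\int_{\T_+}bv\,d\vp$. By Lemma \ref{scal} a), $m=0$ if $b\equiv0$, and $m=\infty$ otherwise. Applied to $b^\ev=p_0$ and $b^\od=p_0+2p_+$, this gives the three domains. If $\alpha=2$, then $n=0$, so $\nu_\la\to0$ vaguely and Theorem \ref{general} applies.

Let $\alpha<2$. By Lemma \ref{scal} c) and d), no mass of $\nu_\la$ escapes to infinity and its limit points have no atoms. Hence vague convergence of $\nu_\la$ is equivalent to the convergence, for all $r>0$, of
\begin{equation}\label{Nla}
N_\la(r):=\int_{(r,\infty)}\frac{\nu_\la(dx)}x=\la\int_{\{S>r/\eps\}}b\,d\mu=n_\la((r,\infty))\,\frac{\int_{\{S>r/\eps\}}b\,d\mu}{\mu(S>r/\eps)} .
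\end{equation}
Since $\eps(\la)$ takes all small values, this holds exactly when $b$ has a mean $\bar b$ in the sense of \eqref{pbar}, and then $\nu(dr)=\bar b\,r\,n(dr)$. The means of $b^\ev$ and $b^\od$ exist if and only if the limits \eqref{pbar} do. The assertion now follows from Theorem \ref{general} and the identity of \eqref{E} and \eqref{Eexp}, which is checked in Appendix \ref{app}. \qed

\section{Proof of Theorem \ref{res}}\label{s5}

\subsection{A trace estimate}
The operator $Q_\la$ is bounded, so $\|u\|_\la$ does not control $u(0)$. The following estimate is a substitute.

\begin{lemma}\label{trace}
Uniformly in $h\in(0,1)$ and $u\in L^2(\R_+)$,
\[
\int_{(0,h]}(M_ru-M_hu)^2\,\nu_\la(dr)\preceq\Big(h^{\beta-1}\nu_\la((0,h])+\int_\T b\,d\mu\Big)\|u\|_\la^2 .
\]
\end{lemma}

\begin{proof}
For $r\le h$, formula \eqref{Mr} gives
\begin{equation}\label{diffM}
|M_ru-M_hu|\le\int_0^\infty\frac{\min(1,h^2\xi^2)}{1+r^2\xi^2}\,|\hat u(\xi)|\,d\xi .
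\end{equation}
Apply the Cauchy--Schwarz inequality with the weight $1+\Psi_\la$, and use Lemma \ref{scal} b):
\[
\frac{(M_ru-M_hu)^2}{\|u\|_\la^2}\preceq\int_0^{1/\eps}\frac{\min(1,h^4\xi^4)}{\xi^\beta}\,d\xi+\frac1\la\int_{1/\eps}^\infty\frac{d\xi}{(1+r^2\xi^2)^2}\preceq h^{\beta-1}+\frac1{\la r}.
\]
It remains to note that $\int(\la r)^{-1}\nu_\la(dr)=\int_{\T_+}b\,d\mu$.
\end{proof}

We shall also use that
\begin{equation}\label{bsmall}
m<\infty\quad\Longrightarrow\quad\int_\T b\,d\mu\to0 .
\end{equation}
Indeed, $\int_{\T_+}bS\,d\mu=\nu_\la(\R_+)/(\la\eps)\to0$, while $S>0$ a.e.\ on $\T_+$ and $0\le b\le2$.

\subsection{Convergence of the forms}

\begin{lemma}\label{liminf}
If $u_\la\to u$ weakly in $L^2(\R_+)$ and $\|u_\la\|_\la\preceq1$, then $u\in\cD(Q)$ and $Q[u]\le\liminf Q_\la[u_\la]$.
\end{lemma}

\begin{proof}
Lemma \ref{scal} b) and weak lower semicontinuity on bounded intervals of $\xi$ give
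\[
c\int\xi^\alpha\hat u^2\,d\xi\le\liminf\int\Psi_\la\hat u_\la^2\,d\xi .
\]
So $u\in H^{\alpha/2}$, and $M_hu\to u(0)$ as $h\to0$. The map $r\mapsto r^{-1}e^{-\cdot/r}$ is continuous into $L^2(\R_+)$, so $M_ru_\la\to M_ru$ locally uniformly in $r>0$. As $\nu$ has no atoms, for $h\in(0,1)$ we get
\[
\int_{(h,1/h)}(M_ru_\la)^2\,d\nu_\la\to\int_{(h,1/h)}(M_ru)^2\,d\nu .
\]
Put $m_\la=\nu_\la((0,h])$ and $Z_\la^2=\int_{(0,h]}(M_ru_\la)^2d\nu_\la$. By Lemma \ref{scal} c), $m_\la\to m-\nu((h,\infty))$. By Lemma \ref{trace},
\[
Z_\la\ge m_\la^{1/2}\big(|M_hu_\la|-Ch^{(\beta-1)/2}\big)-C\Big(\int b\,d\mu\Big)^{1/2},
\]
with $C$ independent of $h$ and $\la$.

If $m=\infty$, then $m_\la\to\infty$, while $Z_\la$ and the last term stay bounded. Hence $|M_hu|\le Ch^{(\beta-1)/2}$ for all $h$, and $u(0)=0$. If $m<\infty$, then \eqref{bsmall} gives $\liminf Z_\la\ge\kappa^{1/2}(|M_hu|-Ch^{(\beta-1)/2})_+$. In both cases we add the three contributions and let $h\to0$.
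\end{proof}

\begin{lemma}\label{core}
For $\phi\in\cC$ we have $Q_\la[\phi]\to Q[\phi]$ and $\sqrt\la\|PD\phi\|_\mu\to0$.
\end{lemma}

\begin{proof}
The first term of \eqref{Qla} converges by dominated convergence. If $m<\infty$, then $\nu_\la\to\nu+\kappa\delta_0$ weakly on $[0,\infty)$, by Lemma \ref{scal} c), and $M_r\phi$ is bounded and continuous there, with $M_0\phi=\phi(0)$. If $m=\infty$, then $|M_r\phi|\preceq\min(r^2,1)$. By Lemma \ref{scal} c), small and large $r$ then contribute uniformly little. This proves the first claim.

For the second, put $d=D\phi$ and $j=1$ if $\int S^2d\mu=\infty$. Otherwise let $d$ be the even part of $D\phi$ in $k$, and $j=2$. By (A3), $Pd=PD\phi$ in both cases. The functions $h_\la(k)=\sqrt\la\|d(\cdot,k)\|$ are bounded in $L^2(\mu)$, by \eqref{Dest}. Taylor's formula for the even extension of $\phi$, applied in \eqref{D}, gives
\[
h_\la(k)^2\preceq\la r^{2j}+\la r\,b(k)^2(M_r\phi)^2 .
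\]
By Lemma \ref{scal} a), the first term tends to $0$ for a.e.\ $k$. If $m=\infty$, so does the second, which is $O(\la r^5)$. If $m<\infty$ and $\eta>0$, the $\mu$-integral of the second term over $\{b\le\eta\}$ is at most $C\eta\,\nu_\la(\R_+)$, and $\mu(b>\eta)\to0$ by \eqref{bsmall}.

Thus $h_\la\to0$ in measure, and therefore weakly in $L^2(\mu)$. Minkowski's inequality and the compactness of $P$ give $\sqrt\la\|Pd\|_\mu\le\|Ph_\la\|_{L^2(\mu)}\to0$.
\end{proof}

\subsection{The end of the proof of Theorem \ref{res}}
The function $\rho_\la$ minimises $J_\la(w)=\|w\|_\la^2-2\langle f,w\rangle$, and $\|\rho_\la\|_\la\le\|f\|$. Let $J$ be the analogous functional for $Q$. By Lemmas \ref{liminf} and \ref{core}, any weak limit point $u$ of $\rho_\la$ lies in $\cD(Q)$ and satisfies $J(u)\le J(\phi)$ for all $\phi\in\cC$. As $\cC$ is dense in $\cD(Q)$, we get $u=(1+Q)^{-1}f$. For $\phi\in\cC$ it follows that
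\[
\|\rho_\la-\phi\|_\la^2=\langle f,\rho_\la\rangle-2\langle f,\phi\rangle+\|\phi\|_\la^2\ \longrightarrow\ \|u-\phi\|^2+Q[u-\phi].
\]
The limit can be made arbitrarily small by the choice of $\phi$, so $\rho_\la\to u$ strongly. Finally, \eqref{Dest} gives
\[
\sqrt\la\|PD\rho_\la\|_\mu\le\|\rho_\la-\phi\|_\la+\sqrt\la\|PD\phi\|_\mu,
\]
and Lemma \ref{core} yields the second assertion. \qed

\section{Proof of Theorem \ref{rate}}\label{s6}

The two parities are orthogonal, and for at least one of them the averaged initial datum is not zero. It is therefore enough to consider the half-line problem. Throughout this section $b$ is fixed, $\nu=\bar b\,r\,n$, and
\[
\Psi_\la(\xi)\approx\min(\xi,1/\eps)^\alpha,\qquad \theta\preceq\eps^\delta,\qquad s:=\frac{\alpha+\delta}2\in\Big(\frac12,\alpha-\frac12\Big).
\]
We put $e_\la=\eps^\delta+|c_2|\eps^{2-\alpha}$. Note that $s\ge1$ when $\alpha\ge5/3$.

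\subsection{Uniform regularity of the resolvent}

\begin{lemma}\label{reg}
Let $\|f\|\le1$ and $\rho=(1+Q_\la)^{-1}f$. Then $\sqrt\la\|PD\rho\|_\mu\preceq\eps^\delta$. Moreover, there is $w\in H^s\cap\cD(Q)$ with $\|w\|_{H^s}\preceq1$ and $\|\rho-w\|\preceq\eps^s$. The constants do not depend on $f$.
\end{lemma}

\begin{proof}
By linearity we may assume that $f\ge0$, and then $\rho\ge0$. By \eqref{Qla},
\begin{equation}\label{eqrho}
(1+\Psi_\la)\hat\rho=\hat f-\sqrt{\frac2\pi}\int\frac{M_r\rho}{1+r^2\xi^2}\,\nu_\la(dr).
\end{equation}
The number $X=\int r^{-1/2}M_r\rho\ \nu_\la(dr)$ is finite by \eqref{Mr}, and \eqref{eqrho} gives
\begin{equation}\label{X1}
\|(1+\Psi_\la)\hat\rho\|\le1+X .
\end{equation}

\emph{Step 1.} Let $\chi(y)=e^{-y^2}$. Then $M_r\chi$ is positive, and bounded below for $r\le1$. Testing the equation for $\rho$ with $\chi$ gives the first of the bounds
\begin{equation}\label{flux}
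\int_{(0,1]}M_r\rho\ \nu_\la(dr)\preceq\|\chi\|+\|(1+\Psi_\la)\hat\chi\|\preceq1,\qquad \int_{(1,\infty)}r^{-1/2}M_r\rho\ \nu_\la(dr)\preceq1 .
\end{equation}
The second follows from \eqref{Mr} and Lemma \ref{scal} c).

\emph{Step 2.} We claim that $X\preceq\eps^{-1/2}$. This is trivial if $b\equiv0$. Otherwise take $\eta\in(0,1)$ so small that $\int_{\{\eta\le S\le1/\eta\}}b\,d\mu>0$, and put $r_0=\eta\eps$. The function $r\mapsto rM_r\rho$ is non-decreasing, so \eqref{flux} gives
\[
\la r_0M_{r_0}\rho\int_{\{\eta\le S\le1/\eps\}}b\,d\mu\preceq1,
\]
that is,
\begin{equation}\label{M0}
M_{r_0}\rho\le C_\eta\,\eps^{\alpha-1}.
\end{equation}
For $r<r_0$, we combine \eqref{diffM}, the bound $\min(1,\eps^2\xi^2)\preceq\Psi_\la/\la$ and \eqref{X1} to get
\[
M_r\rho\le M_{r_0}\rho+C\la^{-1}r^{-1/2}(1+X),
\]
with $C$ independent of $\eta$. Integrate this against $r^{-1/2}\nu_\la(dr)$ over $r<r_0$, and use \eqref{flux} for $r\ge r_0$. The result is
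\[
X\le2\mu(\T)\la r_0^{1/2}M_{r_0}\rho+2C\mu(0<S<\eta)(1+X)+C'r_0^{-1/2}.
\]
Fix $\eta$ so small that also $2C\mu(0<S<\eta)\le1/2$. The claim now follows from \eqref{M0}.

By (B2), \eqref{Dhat} and \eqref{X1}, for a.e.\ $k$,
\[
\|PD\rho(\cdot,k)\|\preceq\la^{-1}\big(\|\Psi_\la\hat\rho\|+X\big)\preceq\la^{-1}\eps^{-1/2}.
\]
Since $(\la\eps)^{-1/2}=\eps^\delta$, this proves the first assertion.

\emph{Step 3.} Let $\rho^\flat$ have the cosine transform $\hat\rho\,\1_{\{\xi\le1/\eps\}}$. By \eqref{flux}, the right side of \eqref{eqrho} is the sum of a function bounded in $L^\infty$ and a function bounded in $L^2$. As $2s-2\alpha<-1$, we get $\|\rho^\flat\|_{H^s}\preceq1$. By \eqref{X1},
\[
\|\rho-\rho^\flat\|\preceq\la^{-1}\eps^{-1/2}=\eps^{\alpha-1/2}\le\eps^s .
\]
If $b\equiv0$, take $w=\rho^\flat$. Otherwise Lemma \ref{hardy}, \eqref{Mr} and \eqref{M0} give
\[
|\rho^\flat(0)|\le|\rho^\flat(0)-M_{r_0}\rho^\flat|+|M_{r_0}(\rho^\flat-\rho)|+M_{r_0}\rho\preceq\eps^{s-1/2}.
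\]
Then $w=\rho^\flat-\rho^\flat(0)\chi(\cdot/\eps)$ has the required properties, because $\|\chi(\cdot/\eps)\|\preceq\eps^{1/2}$ and $\|\chi(\cdot/\eps)\|_{H^s}\preceq\eps^{1/2-s}$.
\end{proof}

Letting $\la\to\infty$ and using Theorem \ref{res}, we also obtain
\begin{equation}\label{ureg}
\|(1+Q)^{-1}f\|_{H^s}\preceq\|f\| .
\end{equation}

\subsection{Comparison of the reduced semigroups}

\begin{lemma}\label{exp}
For $w\in H^s\cap\cD(Q)$,
\[
\big|Q_\la[w]-Q[w]-c_2\eps^{2-\alpha}\|w'\|^2\big|\preceq\eps^\delta\|w\|_{H^s}^2,
\]
where the term with $c_2$ is omitted if $\alpha<5/3$.
\end{lemma}

\begin{proof}
Let $\ell(x)=\mu(S>x)-Ax^{-\alpha}$. By (B3), $|\ell(x)|\preceq\min(x^{-\alpha},x^{-\alpha-\delta'})\le x^{-\alpha-\delta}$ for all $x>0$. Integration by parts gives
\[
\sigma(\xi)-c\xi^\alpha=4\xi^2\int_0^\infty\frac{x\,\ell(x)\,dx}{(1+\xi^2x^2)^2}.
\]
If $\alpha<5/3$, then $\alpha+\delta<2$ and this is $O(\xi^{\alpha+\delta})$. If $\alpha=5/3$, it is $O(\xi^2)=O(\xi^{\alpha+\delta})$, because $x\ell(x)$ is integrable. If $\alpha>5/3$, it differs from $c_2\xi^2$ by at most
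\[
C\xi^2\int_0^\infty x^{1-\alpha-\delta}\min(1,\xi^2x^2)\,dx\preceq\xi^{\alpha+\delta}.
\]
In all cases $|\Psi_\la(\xi)-c\xi^\alpha-c_2\eps^{2-\alpha}\xi^2|\preceq\eps^\delta\xi^{2s}$ for $\xi>0$. This settles the first term of \eqref{Qla}.

For the second term we may assume that $b\not\equiv0$, so $w(0)=0$. Put $G(r)=r(M_rw)^2$. In the notation of Lemma \ref{hardy}, $|G'|\le I^2$, and $G(0^+)=0$. By (B3), the function \eqref{Nla} satisfies $|N_\la(r)-A\bar br^{-\alpha}|\preceq\eps^\delta r^{-2s}$ for all $r>0$. Hence
\[
\Big|\int(M_rw)^2\,(\nu_\la-\nu)(dr)\Big|=\Big|\int_0^\infty G'(r)\big[N_\la(r)-A\bar br^{-\alpha}\big]dr\Big|\preceq\eps^\delta\|w\|_{H^s}^2 .
\]
The use of Fubini's theorem is justified by Lemma \ref{hardy} with the indices $\alpha/2$ and $s$.
\end{proof}

\begin{prop}\label{normconv}
We have $\sup_{t\in[t_0,t_1]}\|e^{-tQ_\la}-e^{-tQ}\|\preceq e_\la$ in the operator norm.
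\end{prop}

\begin{proof}
Let $f,\rho,w$ be as in Lemma \ref{reg}, and $u=(1+Q)^{-1}f$. The minima of $J_\la$ and $J$ are $-\langle f,\rho\rangle$ and $-\langle f,u\rangle$. Evaluating $J_\la$ at $u$ and $J$ at $w$, we get
\[
Q[u]-Q_\la[u]\le\langle f,\rho-u\rangle\le\|\rho-w\|_\la^2+Q[w]-Q_\la[w].
\]
Here $\|\rho-w\|_\la^2\preceq\la\eps^{2s}=\eps^\delta$. By Lemma \ref{exp} and \eqref{ureg}, the self-adjoint operator $K=(1+Q_\la)^{-1}-(1+Q)^{-1}$ has norm $O(e_\la)$. Next,
\[
(z+Q_\la)^{-1}-(z+Q)^{-1}=(1+Q_\la)(z+Q_\la)^{-1}\,K\,(1+Q)(z+Q)^{-1}.
\]
The factors on either side of $K$ are uniformly bounded on the rays $\arg(z-1)=\pm3\pi/4$. It remains to integrate against $e^{tz}\,dz/(2\pi i)$ along these rays.
\end{proof}

\subsection{The upper bound}
Let $F\in C_c^\infty(\R_+\times\T)$ and $\phi=\bar F$. Put $V(t)=e^{t\cA_\la}F$, $\rho(t)=e^{-tQ_\la}\phi$ and $u(t)=e^{-tQ}\phi$. By Proposition \ref{normconv}, the upper bound will follow from
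\begin{equation}\label{Vrho}
\sup_{t\in[t_0,t_1]}\|V(t)-\rho(t)\|_\vp\preceq\eps^\delta .
\end{equation}

In \eqref{nash}, take $x$ to be a small multiple of $Y^{1/(\alpha-1)}$. By (B1) we get $Y'\le-C^{-1}Y^{\alpha/(\alpha-1)}$, so $Y(\tau)\preceq(1+\tau)^{-2\delta}$. Apply this to $F-\phi$ and to $\partial_y(F-\phi)$, at each $y$. Then \eqref{layer} with $\tau=1/\eps$ gives $\|e^{t\cA_\la}(F-\phi)\|_\vp\preceq\eps^\delta$ for $t\ge1/(\la\eps)$.

For every $\psi\in C_c^\infty(\R_+)$ we have $|M_r\psi|\preceq\min(r^2,1)$, and Lemma \ref{scal} gives
\begin{equation}\label{Qpsi}
\|Q_\la\psi\|\le\|\Psi_\la\hat\psi\|+\int r^{-1/2}|M_r\psi|\,\nu_\la(dr)\preceq1 .
\end{equation}
With $\psi=\phi$, the spectral theorem yields $\|(1+Q_\la)\rho(t)\|\preceq1$ and $\|\partial_t\rho(t)\|_\la\preceq1+t^{-1/2}$. The function $E(t)=e^{t\cA_\la}\phi-U\rho(t)$ solves
\[
\partial_tE-\cA_\la E=D\partial_t\rho+(\cA_\la U\rho+Q_\la\rho),\qquad E(0)=D\phi .
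\]
By \eqref{diss}, Proposition \ref{cons} and the first part of Lemma \ref{reg},
\[
\frac12\frac d{dt}\|E\|_\vp^2+g\la\|E^\perp\|_\mu^2\preceq\eps^\delta(1+t^{-1/2})\|E\|_\vp+\eps^\delta\sqrt\la\|E^\perp\|_\mu .
\]
Hence $\frac d{dt}\|E\|_\vp^2\preceq(1+t^{-1/2})(\eps^{2\delta}+\|E\|_\vp^2)$. By \eqref{Dest}, $\|D\rho(t)\|_\vp\preceq\eps^\delta$ for all $t\ge0$. Gronwall's lemma now gives \eqref{Vrho}.

\subsection{The lower bound}
Assume that $\phi\not\equiv0$, so that $u(t)\not\equiv0$ for all $t$. Consider the set
\[
B=\{k\in\T_-:\ 1<r\le2,\ \gamma R(k)\ge\eta\eps\}.
\]
By (B3), $\mu(k\in\T_-:1<r\le2)\approx\eps^\alpha$, and by (B1), $\mu(\gamma R<\eta\eps)\preceq(\eta\eps)^\alpha$. So $\mu(B)\approx\eps^\alpha$ for a small fixed $\eta$. On $B$ we have $\gamma R=\eps|v|/r\preceq\eps$, and therefore $\vp(B)\succeq\eps^{\alpha-1}$.

For $k\in B$ the backward characteristic does not meet the boundary. With $\Lambda=\la\gamma R(k)\ge\eta\la\eps$, formula \eqref{mild} reads
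\[
V(t,y,k)=e^{-\Lambda t}F(y+\Lambda rt,k)+\int_0^{\Lambda t}e^{-\tau}(PV)(t-\tau/\Lambda,y+r\tau,k)\,d\tau .
\]
By (B2), $\|PV(t',\cdot,k)-u(t')\|\preceq\|V(t')-u(t')\|_\vp$. This is bounded, and it tends to $0$ locally uniformly in $t'>0$. Since $\la\eps\to\infty$, we get, uniformly in $k\in B$,
\[
\|V(t_0,\cdot,k)-u_r\|\to0,\qquad u_r(y):=\int_0^\infty e^{-\tau}u(t_0,y+r\tau)\,d\tau .
\]
The continuous function $r\mapsto\|u_r-u(t_0)\|$ has no zero in $[1,2]$. Indeed, $u_r-ru_r'=u(t_0)$, so a zero would make $u(t_0)$ constant. Thus
\[
\|V(t_0)-u(t_0)\|_\vp\succeq\vp(B)^{1/2}\succeq\eps^\delta .
\]
This completes the proof unless $\alpha>5/3$ and $c_2\ne0$.

In the remaining case $\eps^\delta=o(\eps^{2-\alpha})$. By the spectral theorem, $w=\int_{t_0}^{t_1}u(t)\,dt$ is non-zero and lies in the domain of the operator $Q$. By \eqref{ureg} it belongs to $H^s$. It is not affine, so $\langle w',\psi'\rangle\ne0$ for some $\psi\in C_c^\infty(\R_+)$. We have
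\[
Q[w,\psi]=\langle u(t_0)-u(t_1),\psi\rangle,\qquad \int_{t_0}^{t_1}\langle\rho(t),Q_\la\psi\rangle\,dt=\langle\rho(t_0)-\rho(t_1),\psi\rangle .
\]
Subtract these identities, and use \eqref{Qpsi} and the polarised form of Lemma \ref{exp}:
\[
\sup_{t\in[t_0,t_1]}\|\rho(t)-u(t)\|\succeq|Q_\la[w,\psi]-Q[w,\psi]|\succeq\eps^{2-\alpha}.
\]
In view of \eqref{Vrho}, the same lower bound holds for $V-u$. \qed

\appendix
\section{Proofs of the auxiliary results}\label{app}

\subsection{Proof of Lemma \ref{hardy}}
By \eqref{Mr},
\[
I(r)\le3\int_0^\infty\frac{r^2\xi^2}{1+r^2\xi^2}|\hat u(\xi)|\,d\xi=3\int_0^\infty\frac{x^2}{1+x^2}\,\frac{|\hat u(x/r)|}r\,dx .
\]
The Cauchy--Schwarz inequality in the first integral gives the pointwise bound. The norm of $r\mapsto r^{-1}\hat u(x/r)$ in $L^2(r^{-2s}dr)$ equals $x^{-s-1/2}\|\xi^s\hat u\|$. Minkowski's inequality in the second integral then gives the other bound, since $x^{3/2-s}/(1+x^2)$ is integrable. \qed

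\subsection{Proof of Lemma \ref{scal}}
The function $\sigma$ increases on $\R_+$, while $\sigma(\xi)/\xi^2$ decreases and tends to $\int S^2d\mu$ as $\xi\to0$. Potter's bound \cite[Theorem 1.5.6]{BGT} gives $\sigma(x)/\sigma(x')\preceq(x/x')^\beta$ for $0<x\le x'\le1$. Together with $\la\sigma(\eps)\to c$ and regular variation, these facts imply a) and b). They also show that $\Psi_\la(\xi)\preceq\xi^\beta$ for $\xi\le1$. From
\[
\Psi_\la(\xi)=2\int\frac{r^2\xi^2}{1+r^2\xi^2}\,n_\la(dr)
\]
we get $\int_{(0,1]}r^2n_\la(dr)\le\Psi_\la(1)$, and $n_\la((N,\infty))\le\Psi_\la(1/N)\preceq N^{-\beta}$ for $N\ge1$. Since $\nu_\la\le2r\,n_\la$, part c) follows.

By the same bounds, the measures $r^2(1+r^2)^{-1}n_\la(dr)$ are bounded and tight on $[0,\infty)$. Any limit point $n'$ satisfies
\[
2\int\frac{1+r^2}{\xi^{-2}+r^2}\,n'(dr)=c\xi^\alpha,\qquad \xi>0 .
\]
By uniqueness of the Stieltjes transform, $n'=r^2(1+r^2)^{-1}n(dr)$ if $\alpha<2$, and $n'=\frac c2\delta_0$ if $\alpha=2$. This proves d). \qed

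\subsection{Proof of formula \eqref{Eexp}}
Let $\alpha<2$ and $\nu=\bar b\,r\,n$. By \eqref{const}, $c\xi^\alpha=\int_\R(1-\cos\xi y)\,q(y)\,dy$. Write $w_1=w(y)$ and $w_2=w(y')$ for $y,y'>0$. Applying Plancherel's theorem to the even extension of $w\in\cD(Q)$, and using \eqref{const} for the term with $\nu$, we obtain
\[
2Q[w]=\iint_{\R_+^2}\Big\{q(y-y')(w_1-w_2)^2+q(y+y')\big[(w_1-w_2)^2+2\bar b\,w_1w_2\big]\Big\}dy\,dy' .
\]
The last term converges absolutely. Indeed, if $\bar b>0$, then $w(0)=0$, and Lemma \ref{hardy} applies to $|w|\in H^{\alpha/2}$.

Now insert $u(\pm y)=e(y)\pm o(y)$ in \eqref{Eexp}. The first integral becomes that of $q(y-y')[(e_1-e_2)^2+(o_1-o_2)^2]$ over $\R_+^2$. The second becomes the integral of $q(y+y')$ times
\[
(\bar p_++\bar p_-)(e_1-e_2)^2+\bar p_+(o_1+o_2)^2+\bar p_-(o_1-o_2)^2+\bar p_0(e_1^2+e_2^2+o_1^2+o_2^2).
\]
This expression equals
\[
(e_1-e_2)^2+2\bar p_0\,e_1e_2+(o_1-o_2)^2+2(\bar p_0+2\bar p_+)\,o_1o_2 .
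\]
The sum of the two integrals is therefore $2Q^\ev[e]+2Q^\od[o]$. \qed

\end{document}
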